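# The saddlepoint approximation has relative error $O(d/n)$ for every log-concave law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the density of a sum of $n$ independent copies of a log-concave random vector in $\mathbb R^d$. We prove that its saddlepoint (tilted Gaussian) approximation is correct up to a factor $e^{\pm Cd/n}$. The constant is universal, and the bound holds for all $n$ and $d$ at every interior point of the support. The rate is optimal. We also bound the tilted Edgeworth expansion to all orders, with explicit dependence on the order and the dimension. The same expansion argument answers two questions of Járai on Poisson shot noise.

## 1. Introduction

Let $f$ be a log-concave probability density on $\mathbb R^d$. Let $\Omega$ be the interior of its support and put $K(\theta)=\log\int e^{\theta\cdot y}f(y)\,dy$. Each $x\in\Omega$ equals $\nabla K(\theta)$ for a unique $\theta$. Tilting by $\theta$ and replacing the tilted sum by a Gaussian gives the saddlepoint approximation $\hat f_n$. We study its ratio to the true density:

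$$
\hat f_n(nx)=\frac{\exp(nK(\theta)-n\theta\cdot x)}{\sqrt{\det(2\pi n\nabla^2K(\theta))}},
\qquad
\varrho_n(x)=\frac{f^{*n}(nx)}{\hat f_n(nx)} .
$$

The method is valued because its *relative* error can be small *uniformly* in $x$. This is what one needs in order to condition on an arbitrary observed value of the sum.

### Previous results

Daniels [Da] proved $\varrho_n=1+O(1/n)$. Jensen [Je] proved uniformity for log-concave and related laws in fixed dimension; see also [BNK]. Járai [Ja] obtained uniform bounds for power-law shot noise, with explicit dependence on the order of the expansion. He asked for the right range of validity of these bounds and for extensions to other laws.

In growing dimension, the general estimates of Tang and Reid [TR] give an error $O(d^4/n)$. The best previous bound I know is Katsevich's $O(d^2/n)$ [Ka]. It requires $d^2/n$ to be small and the saddlepoint to lie in a region where the tilted laws are uniformly regular. It applies in particular to isotropic log-concave laws.

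In relative entropy, the central limit theorem for log-concave laws holds at the rate $d/n$ (Maitre [Ma]). Entropy does not control pointwise values. For example, the isotropic uniform law on a ball has entropy $O(\log d)$ relative to the Gaussian, yet the ratio of the two densities at the origin is $e^{-d/2+O(\log d)}$.

### New results

Unless stated otherwise, $C$ and $c$ denote positive universal constants.

**Theorem 1.** For all $d,n\ge1$, every log-concave density $f$ on $\mathbb R^d$, and every $x\in\Omega$,

$$|\log\varrho_n(x)|\le C\,\frac dn .$$

If $f$ is isotropic and $p_n$ is the density of $n^{-1/2}(X_1+\dots+X_n)$, then

$$e^{-Cd/n}\le(2\pi)^{d/2}p_n(0)\le(2\pi)^{d/2}\sup p_n\le e^{Cd/n}.\tag{1}$$

The first statement follows by applying (1) to the standardized tilt of $f$. Several remarks are in order.

* **The bound is sharp for all $n$ and $d$.** For a product of exponential laws, $\varrho_n\equiv e^{-dr_n}$, where $r_n\in(\frac1{12n+1},\frac1{12n})$ is the remainder in Stirling's formula. So the relative error tends to zero uniformly over log-concave laws if and only if $d/n\to0$.
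* **Regularity alone does not give this rate.** Let $X=\sqrt V\,G$, with $G$ standard Gaussian and $V$ independent and uniform on $\{\frac12,\frac32\}$. Then $\varrho_n(0)=\mathrm E\bar V_n^{-d/2}\ge\cosh(d/4n)^n\ge1+d^2/(32n)$.
* **Conditioning.** The density of $X_1$ given that the sum equals $s$ is $f(y)f^{*(n-1)}(s-y)/f^{*n}(s)$. Theorem 1 approximates it within a factor $e^{\pm Cd/n}$, uniformly in $y$ and $s$.
* **Small $n$.** By (1), the isotropic constant $(\sup p_n)^{1/d}$ equals $(2\pi)^{-1/2}+O(1/n)$ uniformly in the dimension. The case $n=1$ is the slicing theorem, which we use.

Let $a_0=1,a_1(x),a_2(x),\dots$ be the classical coefficients of the saddlepoint expansion, recalled in Section 7.

**Theorem 2.** In the setting of Theorem 1, for $k\ge1$ and $n\ge C(d+k)$,

$$\sup_{x\in\Omega}\Big|\varrho_n(x)-\sum_{j<k}\frac{a_j(x)}{n^j}\Big|\le\Big(\frac{C(d+k)}n\Big)^k .$$

In particular, for $n\ge Cd$ a suitable truncation has uniform error $e^{-cn}$.

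Theorem 3, in Section 8, is the counterpart for shot noise. It removes the extra restriction on the order in [Ja, Theorem 1 and Remark 2] and allows general smooth path-loss functions.

### Method

We apply versions of Eldan's stochastic localization [El] to all the summands simultaneously. We construct two coupled flows. Along the first, the normalized density of the sum at its mean is a supermartingale. Along the second, a Fourier majorant of that density is a submartingale, up to a negligible error. Both flows make the summands uniformly log-concave, and Section 3 supplies the estimates needed at the terminal time. No attempt is made to optimize constants.

## 2. Preliminaries

We write $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm and $\|\cdot\|$ for the operator norm. We put $|x|_Q^2=x^TQx$. A density $p$ *has curvature $A$* if $p(x)e^{|x|_A^2/2}$ is log-concave. For a centered log-concave $p$ with covariance $\Sigma$, set

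$$\psi(p)=\log p(0)+\tfrac12\log\det(2\pi\Sigma).$$

We use the following known results.

**(Q)** If $Y$ is isotropic and log-concave and $B$ is symmetric, then $\operatorname{Var}(Y^TBY)\le8|B|^2$. This is [Le, Theorem 1.2]; see also [CK, KL2].

**(S)** If $p$ is centered and log-concave with covariance $\Sigma$, then $c^d\le p(0)\sqrt{\det\Sigma}\le\sup p\,\sqrt{\det\Sigma}\le C^d$. The upper bound is the slicing theorem [KL1]. The lower bound is classical.

**(BL)** If $p$ has curvature $A>0$, then $\operatorname{Var}F\le\mathrm E|\nabla F|^2_{A^{-1}}$, and hence $\Sigma\le A^{-1}$. The convolution of densities with curvatures $G_1^{-1}$ and $G_2^{-1}$ has curvature $(G_1+G_2)^{-1}$ [BL].

We also use three standard facts [BGVV, CW, CS].

* Linear functionals of an isotropic log-concave vector have uniformly exponential tails.
* The $L^4$ and $L^2$ norms of quadratic polynomials in such a vector are comparable.
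* In a fixed dimension, the isotropic log-concave laws form a weakly compact set. Weak convergence implies locally uniform convergence of the densities inside the support of the limit.

For isotropic log-concave $Y$, put

$$\kappa_c=\mathrm E[Y_c\,YY^T]\quad(1\le c\le d),\qquad \mathcal T(B)=\operatorname{Cov}(YY^T,Y^TBY)-2B .$$

By duality, (Q) gives $|\operatorname{Cov}(YY^T,U)|^2\le8\operatorname{Var}U$ for every random variable $U$. Since the third moment tensor is symmetric, it follows that

$$|\kappa_c|^2\le8,\qquad\sum_c\kappa_c^2\le8I,\qquad|\mathcal T(B)|\le C|B|.\tag{2}$$

**Two reductions.** By (S), it suffices to prove (1) when $n$ exceeds a universal constant. Next, replacing $f$ by its $r$-th tensor power raises every term of (1) to the power $r$. *So in Sections 4–6 we assume that $n$ is large and that $d$ is as large as we wish in terms of $n$.*

## 3. Uniformly log-concave densities

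The first lemma refines the Bochner arguments of [CFM] and [Kl].

**Lemma 1.** If $Y$ is isotropic and has curvature $A>0$, then for symmetric $B$,

$$\operatorname{Var}(Y^TBY)\le\tfrac32\operatorname{tr}(A^{-1}B^2)+\tfrac12\operatorname{tr}(A^{-1}BAB)\le2\operatorname{tr}(A^{-1}B^2).$$

*Proof.* The second inequality holds because $A\le I$.

The vector $X=A^{1/2}Y$ has curvature $I$ and covariance $A$. By convolving with a small Gaussian and rescaling, we may assume that its density $e^{-V}$ is smooth and that $\nabla^2V$ is bounded. Let $\mathcal L=-\Delta+\nabla V\cdot\nabla$. Bochner's formula gives

$$\mathrm E(\mathcal Lu)^2\ge\mathrm E|\nabla^2u|^2+\mathrm E|\nabla u|^2 .$$

Let $\ell(x)=b\cdot x$ and solve $\mathcal Lu=\ell$. Then $\mathrm E\nabla u=Ab$, so (BL) gives $\mathrm E|\nabla^2u|^2\ge\mathrm E|\nabla u|^2-|Ab|^2$. Hence $\mathrm E|\nabla u|^2\le\frac12(|b|_A^2+|Ab|^2)$.

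For any $w$ we have both $\mathrm E\ell w\le\mathrm E|\nabla w|^2+\frac14\mathrm E|\nabla u|^2$ and $\mathrm E\ell w\le\mathrm Ew^2+\frac14|b|_A^2$. Adding them gives

$$2\mathrm E\ell w-\mathrm E|\nabla w|^2-\mathrm Ew^2\le\tfrac38|b|_A^2+\tfrac18|Ab|^2 .$$

Now put $B'=A^{-1/2}BA^{-1/2}$ and $q=x^TB'x-\operatorname{tr}B$, and solve $\mathcal Lv=q$. Then

$$\mathrm Eq^2=2\mathrm E\nabla q\cdot\nabla v-\mathrm E(\mathcal Lv)^2\le\sum_j\big(2\mathrm E\,\partial_jq\,\partial_jv-\mathrm E|\nabla\partial_jv|^2-\mathrm E(\partial_jv)^2\big).$$

Apply the preceding bound with $b=2B'e_j$ and $w=\partial_jv$, and sum over $j$. ∎

**Lemma 2.** Let $Y$ be as in Lemma 1 and put $\delta=\operatorname{tr}(I-A)$. For $P\ge0$ and $\lambda>0$, each of $\operatorname{tr}(P\mathcal T(P))$ and $\sum_c\operatorname{tr}(P\kappa_cP\kappa_c)$ is at most

$$C|P|\big(\lambda\sqrt\delta+|(P-\lambda)_+|\big).$$

*Proof.* Take $A$ diagonal. Let $\Pi$ project onto the coordinates with $A_{cc}\ge\frac12$. It has corank at most $2\delta$. Put $B=\Pi\min(P,\lambda)\Pi$. Then

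$$|B|\le|P|,\qquad|P-B|\le2\lambda\sqrt\delta+|(P-\lambda)_+| .$$

By (2), both expressions are bounded quadratic forms in $P$. Since $\min(|P|^2,\lambda^2\delta)\le|P|\lambda\sqrt\delta$, it suffices to bound their values at $B$ above by $C\lambda^2\delta$.

For the first, Lemma 1 gives $\operatorname{tr}(B\mathcal T(B))\le2\operatorname{tr}((A^{-1}-I)B^2)\le4\lambda^2\delta$.

For the second, consider the quadratic form $F\mapsto\mathrm E|\nabla F|^2_{A^{-1}}-\operatorname{Var}F$, which is nonnegative by (BL). Apply Cauchy–Schwarz for this form to $y_c$ and $y^TB_1y$, where $B_1=\Pi B_1\Pi$ is symmetric. This gives

$$(\operatorname{tr}B_1\kappa_c)^2\le8(A_{cc}^{-1}-1)|B_1|^2 .$$

Together with (2), it yields $|\Pi\kappa_c\Pi|^2\le C(1-A_{cc})$. Sum over $c$ and use $\|B\|\le\lambda$. ∎

**Lemma 3.** If $p$ is even, with covariance $\Sigma$ and curvature $A>0$, then $\psi(p)\le-\frac32\log\det(A\Sigma)$.

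*Proof.* Let $p_t\propto p\,e^{-|x|^2_{A_t-A}/2}$ have covariance $\Sigma_t$, where $A_0=A$ and $\dot A_t=\Sigma_t^{-1}$. (Quadratic tilts were used for slicing by Brazitikos; see [KL2].) By (2), $|\Sigma_t^{-1/2}\dot\Sigma_t\Sigma_t^{-1/2}|\le C\sqrt d$, so the flow exists for all time.

Put

$$\Delta_t=-\log\det(A_t\Sigma_t),\qquad s_t=\operatorname{tr}\big((A_t\Sigma_t)^{-1}\big)-d,\qquad v_t=\operatorname{Var}_{p_t}|x|^2_{\Sigma_t^{-1}} .$$

Then $s_t\ge\Delta_t\ge0$, and $v_t\le2d+\frac32s_t$ by Lemma 1. Differentiation gives

$$\tfrac d{dt}\psi(p_t)=\tfrac d2-\tfrac14v_t\ge-\tfrac38s_t,\qquad\dot\Delta_t=-(s_t+d)+\tfrac12v_t\le-\tfrac14s_t .$$

So $\psi(p_t)-\frac32\Delta_t$ is nondecreasing, and $\Delta_t\to0$.

Any limit of the standardized $p_t$ is therefore even and isotropic, with curvature $I$. Its density relative to the standard Gaussian is nonincreasing on rays. Since its second moment is $d$, that relative density is constant. Hence $\psi(p_t)\to0$, and the lemma follows. ∎

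**Lemma 4.** Let $f_1,\dots,f_n$ be centered, with covariances $\Sigma_i$ and curvatures $G_i^{-1}>0$. Then

$$\log\big[(2\pi)^{d/2}(f_1*\dots*f_n)(0)\big]\ge\tfrac12\Big(d-\sum_i\operatorname{tr}\Sigma_i\Big)-\sum_i\log\det(I+G_i^2).$$

*Proof.* Give $\mathcal H=\{x:\sum x_i=0\}$ the measure $dx_1\cdots dx_{n-1}$. Consider tuples $g=(g_i)$ of centered probability densities with curvatures $I+G_i^{-1}$, and put

$$\mathcal J(g)=\int_{\mathcal H}\prod_ig_i(x_i)e^{|x_i|^2/2}\,dx .$$

*Step 1: reduction to $\mathcal J$.* For $z\in\mathcal H$ and $\lambda\in\mathbb R^d$ let

$$\Psi(z,\lambda)=\sum_i\log\int f_i(x)e^{\lambda\cdot x-|x-z_i|^2/2}dx .$$

This function is strictly convex and coercive in $\lambda$, and $\Psi(z,0)\to-\infty$ as $|z|\to\infty$. So $\Psi^*=\max_z\min_\lambda\Psi$ is attained. Jensen's inequality at $z=0$ gives $\Psi^*\ge-\frac12\sum\operatorname{tr}\Sigma_i$.

At the optimum, the means $y_i$ of the normalized integrands satisfy $\sum y_i=0$, and $y_i-z_i$ does not depend on $i$. Thus $y_i=z_i$. Translating the normalized integrands by $-z_i$ gives a tuple $g$ with $(f_1*\dots*f_n)(0)=e^{\Psi^*}\mathcal J(g)$.

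*Step 2: the infimum $\mathcal I$ of $\mathcal J$ equals its infimum over Gaussians.* This is an instance of the Gaussian saturation principle of Nakamura and Tsuji [NT]. We include the doubling argument, which goes back to Ball. By (S) and (BL), $\mathcal I>0$.

Write

$$g_i\Big(\frac{y+w}{\sqrt2}\Big)g_i\Big(\frac{y-w}{\sqrt2}\Big)=g_i^+(y)\,g_i^y(w),$$

where $g_i^+$ is the marginal of $y$. Both $g_i^+$ and the even density $g_i^y$ are centered and have curvature $I+G_i^{-1}$. Integrating first in $w$ gives $\mathcal J(g)^2\ge\mathcal I\,\mathcal J(g^+)$.

Start from a tuple with $\mathcal J\le(1+4^{-k})\mathcal I$ and double it $k$ times. As $k\to\infty$, the resulting tuples form a minimizing sequence. By the central limit theorem, their standardized densities $\tilde g_i$ converge locally uniformly to the standard Gaussian density $\gamma$.

Let $T_i^2$ be their covariances. The ratio of $\mathcal J$ to its value at the Gaussians with these covariances is the average of $\prod(\tilde g_i/\gamma)(y_i)$ under the probability measure

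$$\propto\exp\Big(-\tfrac12\sum|y_i|^2_{I-T_i^2}\Big)\quad\text{on }\Big\{\sum T_iy_i=0\Big\}.$$

These measures are tight, because $T_i^2\le(I+G_i^{-1})^{-1}<I$. So the ratio has lower limit at least $1$, as required.

*Step 3: Gaussians.* If $g_i$ has inverse covariance $I+H_i^{-1}$ with $0<H_i\le G_i$, then

$$2\log\big[(2\pi)^{d/2}\mathcal J\big]=\sum\log\det(I+H_i)-\log\det\sum H_i .$$

Write $\sum H_i=U+V$, with $U=\sum H_i(I+H_i)^{-1}$ and $V=\sum H_i^2(I+H_i)^{-1}$. By concavity of $\log\det$,

$$\log\det(U+V)\le\log\det(I+V)+\operatorname{tr}[(I+V)^{-1}(U+V)]-d\le2\log\det(I+V)+\operatorname{tr}U-d .$$

Finally, $\operatorname{tr}U\le\sum\log\det(I+H_i)$. Also $\log\det(I+V)\le\sum\log\det(I+G_i^2)$, by subadditivity of $\log\det(I+\cdot)$ on positive semidefinite matrices. ∎

## 4. Localizing many summands at once

Let $f$ be isotropic, and let $m$ be either $n$ or $\lfloor n/2\rfloor$. We consider random densities

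$$f_{i,t}(x)\propto f(x)\exp\big(\theta_{i,t}\cdot x-\tfrac12|x|^2_{A_{i,t}}\big),\qquad\theta_{i,0}=0,\quad A_{i,0}=0,\quad 1\le i\le m .$$

We usually omit $t$. Given these densities, let $X_i\sim f_i$ be independent, with covariances $\Sigma_i$. Let $\bar X_i=X_i-\mathrm EX_i$ and $Y_i=\Sigma_i^{-1/2}\bar X_i$. Define $\kappa_{i,c}$ and $\mathcal T_i$ from $Y_i$ as in Section 2. The symbol $\mathbb E$ denotes expectation over the randomness of the densities. Put

$$S_i=e^t\Sigma_i,\qquad\Gamma_i=e^tA_i^{-1},\qquad M=\frac1m\sum_iS_i,\qquad P_i=\frac1mS_i^{1/2}M^{-1}S_i^{1/2},\qquad L=\sum_i|P_i|^2 .$$

By (BL), $S_i\le\Gamma_i$. We have $0\le P_i\le I$ and $\sum\operatorname{tr}P_i=d$, so $d/m\le L\le d$.

Call the flow *admissible* if the following two conditions hold.

**(A1)** $dS_i=S_i^{1/2}(d\Xi_i+E_i\,dt)S_i^{1/2}$, where $d\Xi_i=\sum_c\kappa_{i,c}\,dW_{i,c}$. Here $W$ is a continuous martingale in $\mathbb R^{md}$ with $d\langle W\rangle\le I\,dt$, and $\sum|E_i|^2\le CL$.

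**(A2)** $\dot A_i=Q_i:=(\Sigma_i+b_ib_i^T)^{-1}$, for vectors $b_i$ with $|\Sigma_i^{-1/2}b_i|\le Cd$.

By (A1), any nonnegative quadratic expression in $dW$ is at most its value for a standard Brownian motion.

Our two flows are defined by stochastic differential equations for $(\theta_i,A_i)$ with locally Lipschitz coefficients. For fixed $d$, the coefficients $\kappa_{i,c}$ and $E_i$ are bounded. So $S_i$ and $S_i^{-1}$ have all moments, locally uniformly in time. In both flows, the drift and volatility of the mean of $f_i$ are $O_d(\|\Sigma_i\|^{1/2})$, and $A_i>0$ for $t>0$. Hence there is no explosion, and the stochastic integrals discarded below have mean zero.

Set

$$T=1+3\log m,\qquad h(x)=\log^2(1+x^8/m),\qquad\tau(z)=\sum_i\big|(P_i-100z/m)_+\big|^2 .$$

**Proposition 5.** For an admissible flow, all $0\le t\le T$ and all $z\ge1$,

$$\mathbb EL\le\frac{Cd}m,\qquad\mathbb E\tau(z)\le\frac{Cd}m\Big(\frac1{z^2}+\frac1{\log^2m}\Big),\qquad\mathbb E\sum_i\operatorname{tr}h(\Gamma_{i,1})\le\frac{Cd}m .$$

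*Proof.* Let $H=\sum\operatorname{tr}h(S_i)$, and let $N$ be the number of eigenvalues of $M$ below $1/100$.

*Step 1: a deterministic bound.* The matrices $P_i^*=M^{-1/2}S_iM^{-1/2}/m$ sum to $I$ and have the same spectra as the $P_i$. Let $\Pi$ be the spectral projection of $M$ onto $[1/100,\infty)$. Then

$$\sum_i|P_i^*-\Pi P_i^*\Pi|^2\le2\sum_i\operatorname{tr}((I-\Pi)P_i^*)=2N .$$

The $j$-th eigenvalue of $\Pi P_i^*\Pi$ is at most $\min(1,100s_j/m)$, where $s_j$ is the $j$-th eigenvalue of $S_i$.

For $s>z\ge1$ we have

$$\min(1,s/m)^2\le C(z^{-2}+\log^{-2}m)\,h(s).$$

To see this, treat the ranges $s\le m^{1/8}$, $m^{1/8}<s\le\sqrt m$ and $s>\sqrt m$ separately. The function $B\mapsto|(B-\lambda)_+|$ is the distance to the set $\{B\le\lambda I\}$, so it is $1$-Lipschitz. Therefore

$$\tau(z)\le CN+C(z^{-2}+\log^{-2}m)H,\qquad L\le C(d/m+H+N).\tag3$$

*Step 2: large eigenvalues.* The function $h$ is increasing and satisfies

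$$xh'+x^2|h''|+(xh')^2\le Ch .$$

Hence $ss'\big|\frac{h'(s)-h'(s')}{s-s'}\big|\le C(h(s)+h(s'))$. This follows from the bound on $h''$ when $s/s'\in[\frac12,2]$, and from the bound on $h'$ otherwise.

In an eigenbasis of $S_i$, Itô's formula bounds the drift of $\operatorname{tr}h(S_i)$ by

$$|S_ih'(S_i)|\,|E_i|+C\sum_{a,b,c}(h(s_a)+h(s_b))\,(\kappa_{i,c})_{ab}^2 .$$

By (2), it follows that

$$\tfrac d{dt}\mathbb EH\le C\,\mathbb E(H+L),\qquad H_0\le d/m.\tag4$$

*Step 3: small eigenvalues.* Put $\Lambda=m^{1/4}$ and $\beta=2\log m$, and define

$$R_i=(S_i^{-1}+\Lambda^{-1})^{-1},\qquad R=\frac1m\sum R_i\le M,\qquad V=\operatorname{tr}e^{-\beta R}.$$

Then $N\le m^{1/50}V$ and $V_0\le Cd/m^2$. Let $J_i=\Lambda(\Lambda+S_i)^{-1}S_i^{1/2}$, so that $J_i^2\le R_i\le\Lambda I$. Itô's formula gives

$$dR_i=J_i\big(d\Xi_i+E_i\,dt-d\Xi_i\,S_i(\Lambda+S_i)^{-1}d\Xi_i\big)J_i .$$

Three terms contribute to the drift of $V$.

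* The matrices $E_i$ contribute at most $C\beta\sqrt V\,\Lambda\sqrt{L/m}\le V/\beta+C\beta^3m^{-1/2}L$.
* We have $S_i(\Lambda+S_i)^{-1}\le m^{-1/8}I+Ch(S_i)$. By (2), the last term of $dR_i$ therefore contributes at most $C\beta m^{-1/8}\operatorname{tr}(Re^{-\beta R})+C\beta\Lambda H/m$. Here $\operatorname{tr}(Re^{-\beta R})\le V+d/m^2$.
* By (2), $(dR)^2\le C\Lambda^2m^{-1}I\,dt$. So the second-order term, which is at most $\frac12\beta^2\operatorname{tr}(e^{-\beta R}(dR)^2)$, contributes at most $C\beta^2m^{-1/2}V$.

Using (3) and the fact that $m$ is large, we obtain

$$\tfrac d{dt}\mathbb EV\le\tfrac3\beta\,\mathbb EV+C\beta^3m^{-1/2}(\mathbb EH+d/m).\tag5$$

Gronwall's inequality for $\mathbb E(H+m^{1/50}V)$ now gives $\mathbb EH\le Cd/m$ on $[0,1]$.

*Step 4: times $t\ge1$.* The function $a\mapsto h(e/a)$ is convex and $A_{i,1}=\int_0^1Q_i\,dt$. Hence

$$\operatorname{tr}h(\Gamma_{i,1})\le\int_0^1\operatorname{tr}h(eQ_i^{-1})\,dt .$$

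By eigenvalue interlacing and (A2), the integrand is at most

$$\operatorname{tr}h(e\Sigma_i)+h(Cd^2\|\Sigma_i\|)\le C\operatorname{tr}h(S_i)+C\log^2d .$$

Since $d$ is large, this proves the third assertion.

Let $\hat S_i=S_i+e^tb_ib_i^T$. Since $S_i\le\Gamma_i$,

$$\dot\Gamma_i=\Gamma_i-\Gamma_i\hat S_i^{-1}\Gamma_i\le\Gamma_i-\Gamma_i(\Gamma_i+e^tb_ib_i^T)^{-1}\Gamma_i .\tag6$$

The right side equals $\Gamma_i^{1/2}r\Gamma_i^{1/2}$ for a matrix $r\ge0$ with $\operatorname{tr}r\le1$. Thus

$$\tfrac d{dt}\operatorname{tr}h(\Gamma_i)\le\|\Gamma_ih'(\Gamma_i)\|\le C\sqrt{\operatorname{tr}h(\Gamma_i)} .$$

For $1\le t\le T$ this gives $\operatorname{tr}h(S_i)\le\operatorname{tr}h(\Gamma_i)\le2\operatorname{tr}h(\Gamma_{i,1})+CT^2$. So $\mathbb EH\le Cd/m$ on all of $[0,T]$.

Since $T\le2\beta$, inequality (5) yields $\mathbb EV\le C\beta^4m^{-3/2}d$. Hence $\mathbb EN\le m^{-5/4}d$. Now apply (3). ∎

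## 5. The lower bound in (1)

Take $m=n$ and write $\bar\Sigma=\sum\Sigma_i$. In formulas concerning $f_i$, write $\bar x=x-\mathrm EX_i$.

**The flow.** Let $dW$ be the orthogonal projection of a standard Brownian increment in $\mathbb R^{nd}$ onto $\{w:\sum\Sigma_i^{1/2}w_i=0\}$. Put $d\Theta_i=\Sigma_i^{-1/2}dW_i$, so that

$$d\langle\Theta_i,\Theta_j\rangle=(\mathbf 1_{i=j}\Sigma_i^{-1}-\bar\Sigma^{-1})\,dt .$$

Let $U_i(x)=\frac12|\bar x|^2_{\bar\Sigma^{-1}}-\alpha\cdot\bar x$, where $\alpha$ is chosen to make $\sum U_i(X_i)$ uncorrelated with $\sum X_i$. Define

$$df_i=f_i\,\big[\bar x\cdot d\Theta_i-(U_i-\mathrm EU_i)\,dt\big].$$

Itô's formula gives $\dot A_i=\Sigma_i^{-1}$, which is (A2) with $b_i=0$. It also gives the equation in (A1), with

$$E_i=P_i-\operatorname{Cov}(Y_iY_i^T,U_i).$$

The sum $\sum U_i$ is the residual of $\frac12\sum Y_i^TP_iY_i$ after linear regression on $\sum X_i$. By (Q), $\sum\operatorname{Var}U_i\le2L$. So $\sum|E_i|^2\le CL$, and the flow is admissible. The choices of $W$ and $\alpha$ keep $\sum\mathrm EX_i=0$.

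**The supermartingale.** Fix $x_1,\dots,x_n$ with $\sum x_i=0$. Then $\sum\bar x_i=0$ as well, so the relative drift of $\prod f_i(x_i)$ is

$$-\sum_{i<j}\bar x_i^T\bar\Sigma^{-1}\bar x_j-\sum_iU_i(x_i)+\frac d2=\frac d2 .$$

Thus $e^{-td/2}\prod f_{i,t}(x_i)$ is a nonnegative local martingale, and hence a supermartingale.

Let $Z$ be the density at $0$ of $\sqrt{e/n}\sum\bar X_i$ at time $1$. Integrating over $\{\sum x_i=0\}$ gives $p_n(0)\ge\mathbb EZ$. Therefore $\log p_n(0)\ge\mathbb E\log Z$.

**The terminal bound.** The summands $\sqrt{e/n}\,\bar X_i$ have covariances $S_i/n$ and curvatures $(\Gamma_i/n)^{-1}$. Apply Lemma 4 to their images under $B^{1/2}$, where $B=2(I+M)^{-1}\le2I$. We have

$$d-\operatorname{tr}(BM)=\operatorname{tr}(B-I)\ge\log\det B,\qquad\log(1+4x^2/n^2)\le C(n^{-2}+h(x)).$$

It follows that

$$\log\big[(2\pi)^{d/2}Z\big]\ge-\log\det\frac{I+M_1}2-C\sum_i\operatorname{tr}h(\Gamma_{i,1})-\frac{Cd}n .$$

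The function $\log\det\frac{I+M}2$ is concave and vanishes at time $0$. Since $0\le\frac1nS_i^{1/2}(I+M)^{-1}S_i^{1/2}\le P_i$, its drift is at most $\sum|P_i||E_i|\le CL$. Taking expectations and using Proposition 5 proves the lower bound in (1). ∎

## 6. The upper bound in (1)

Take $m=\lfloor n/2\rfloor$. Let $\varphi_i$ be the characteristic function of $f_i$, and let $X_i'$ be independent copies of the $X_i$. The density $q_t$ of $\sum(X_i-X_i')$ is even and has covariance $2me^{-t}M$. Its value at the origin is

$$Z_t:=q_t(0)=(2\pi)^{-d}\int\prod_i|\varphi_i(\xi)|^2d\xi .$$

By Fourier inversion, $\sup f^{*n}\le Z_0$. Since $\frac d2\log\frac n{2m}\le Cd/n$, it suffices to show that $\psi(q_0)\le Cd/m$.

### The flow

Put

$$b_i=\mathrm E\Big[\bar X_i\,\Big|\,\sum_j(X_j-X_j')=0\Big],\qquad Q_i=(\Sigma_i+b_ib_i^T)^{-1},\qquad D=\tfrac12\Big(\sum_jQ_j^{-1}\Big)^{-1}.$$

Then $2D\le Q_i$. With independent Brownian motions $B_i$, define

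$$df_i=f_i\,\big[\bar x\cdot d\Theta_i-\tfrac12(|\bar x|_D^2-\operatorname{tr}D\Sigma_i)\,dt\big],\qquad d\Theta_i=(Q_i-D)^{1/2}dB_i .$$

Itô's formula gives $\dot A_i=Q_i$.

Removing $X_i$ from $\sum(X_j-X_j')$ leaves at least half of the covariance. So by (S), the conditional density of $X_i$ in the definition of $b_i$ is at most $C^df_i$. The exponential tails of $Y_i$ and Jensen's inequality give $|\Sigma_i^{-1/2}b_i|\le Cd$. This proves (A2).

The equation in (A1) holds with $dW_i=\Sigma_i^{1/2}d\Theta_i$ and

$$E_i=I-\Sigma_i^{1/2}Q_i\Sigma_i^{1/2}-\tfrac12\mathcal T_i(\Sigma_i^{1/2}D\Sigma_i^{1/2}).$$

The matrices $I-\Sigma_i^{1/2}Q_i\Sigma_i^{1/2}$ and $P_i-2\Sigma_i^{1/2}D\Sigma_i^{1/2}$ lie between $0$ and $I$ and have rank at most $m$. Hence

$$\big|E_i+\tfrac14\mathcal T_i(P_i)\big|\le C\sqrt m.\tag7$$

Since $L\ge d/m$ and $d$ is large, the flow is admissible.

### Step 1: growth of $Z_t$

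Write

$$\frac{\mathrm E[\bar X_ie^{\mathrm i\xi\cdot X_i}]}{\varphi_i(\xi)}=u_i(\xi)-\mathrm i\,v_i(\xi),$$

with $u_i$ and $v_i$ real. This is defined for almost every $\xi$, because $\varphi_i$ is analytic. Then $v_i=\nabla\log|\varphi_i|$, and

$$\operatorname{Re}\frac{\mathrm E[|\bar X_i|_D^2e^{\mathrm i\xi\cdot X_i}]}{\varphi_i}=|u_i|_D^2-|v_i|_D^2-\operatorname{div}(Dv_i).$$

Itô's formula therefore gives

$$\frac{d|\varphi_i|^2}{|\varphi_i|^2}=2u_i\cdot d\Theta_i+\big(\operatorname{div}(Dv_i)+|v_i|^2_{Q_i}+|u_i|^2_{Q_i-2D}+\operatorname{tr}D\Sigma_i\big)dt .$$

Let $\langle\cdot\rangle$ denote the average with respect to the probability density proportional to $\prod|\varphi_i|^2$. Once denominators are cleared, each integrand is a sum of products of at least two Fourier transforms of functions in $L^1\cap L^2$. So we may differentiate under the integral and integrate by parts. Integration by parts and Cauchy–Schwarz give

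$$\Big\langle\operatorname{div}\Big(D\sum v_i\Big)\Big\rangle=-\Big\langle\Big|\sum v_i\Big|^2_{2D}\Big\rangle\ge-\sum\big\langle|v_i|^2_{Q_i}\big\rangle .$$

The relative drift of $Z_t$ is thus at least $\operatorname{tr}(D\sum\Sigma_i)\ge(d-m)/2$.

By Fourier inversion, $\langle u_i\rangle=b_i$. So the martingale part of $dZ_t/Z_t$ is $2\sum b_i\cdot d\Theta_i$. Its quadratic variation rate is at most $4\sum|b_i|^2_{Q_i}\le4m$. This is the reason for including $b_ib_i^T$ in $Q_i^{-1}$.

Consequently $\mathbb E\log Z_T\ge\log Z_0+T(d/2-3m)$. Equivalently,

$$\psi(q_0)\le\mathbb E\psi(q_T)-\tfrac12\mathbb E\log\det M_T+3mT.\tag8$$

### Step 2: the determinant

By (A1) and (7), the drift of $-\log\det M$ is at most

$$\sum_i\Big(\tfrac14\operatorname{tr}(P_i\mathcal T_i(P_i))+\tfrac12\sum_c\operatorname{tr}(P_i\kappa_{i,c}P_i\kappa_{i,c})\Big)+Cm\sqrt d.\tag9$$

This is at most $CL$. Used alone, that bound would lose a factor $\log m$. We remove this factor by showing that the summands become nearly Gaussian.

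Let $\delta_i=\operatorname{tr}(I-A_i\Sigma_i)$. By (A1) and (A2), its drift is at most $1-\delta_i+\sqrt d\,|E_i|$. Proposition 5 gives $\mathbb E\sum|E_i|\le C\sqrt d$. Hence

$$\mathbb E\sum_i\delta_i\le Cmd\,\varepsilon_t,\qquad\varepsilon_t=\max(e^{-t},1/m).$$

Apply Lemma 2 to each $Y_i$, with $\lambda=100z/m$ and $z=\varepsilon_t^{-1/4}$. By Cauchy–Schwarz and Proposition 5, the sum in (9) has expectation at most

$$C\sqrt{\mathbb EL}\,\Big(\lambda^2\,\mathbb E\sum_i\delta_i+\mathbb E\tau(z)\Big)^{1/2}\le\frac{Cd}m\Big(\varepsilon_t^{1/4}+\frac1{\log m}\Big).$$

Integrating over $[0,T]$, and using that $d$ is large, gives

$$-\mathbb E\log\det M_T\le Cd/m.\tag{10}$$

### Step 3: the terminal value

Put

$$\bar\Gamma=\frac1m\sum\Gamma_i,\qquad\hat M=\frac1m\sum\hat S_i,\qquad\Delta_t=\log\det(\bar\Gamma M^{-1}).$$

By (BL), $q_t$ has curvature $(2me^{-t}\bar\Gamma)^{-1}$. So Lemma 3 gives $\psi(q_T)\le\frac32\Delta_T$.

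The map $(\Gamma,S)\mapsto\Gamma S^{-1}\Gamma$ is jointly convex. With the equality in (6), this gives $\frac d{dt}\bar\Gamma\le\bar\Gamma-\bar\Gamma\hat M^{-1}\bar\Gamma$. Also, $\hat M-M$ has rank at most $m$, and $\hat M\le Cd^2M$. Therefore

$$\tfrac d{dt}\log\det\bar\Gamma\le d-\operatorname{tr}(\hat M^{-1}\bar\Gamma)\le-\log\det(\hat M^{-1}\bar\Gamma)\le-\Delta_t+Cm\log d .$$

Combining this with the bound $CL$ for (9), we get

$$\tfrac d{dt}\mathbb E\Delta_t\le-\mathbb E\Delta_t+Cd/m\qquad(1\le t\le T).$$

A crude bound on $\mathbb E\Delta_1$ now suffices. Subadditivity of $\log\det(I+\cdot)$ gives

$$\Delta_1\le\sum_i(\log\det\Gamma_{i,1}-\log\det S_{i,1}).$$

We have $\log x\le\log m+h(x)$. By (A1) and (2), the drift of $-\log\det S_i$ is at most $Cd$. So Proposition 5 gives $\mathbb E\Delta_1\le Cm^2d$.

Since $T-1=3\log m$, it follows that $\mathbb E\Delta_T\le Cd/m$. Inserting this and (10) into (8) gives $\psi(q_0)\le Cd/m$. Theorem 1 is proved. ∎

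## 7. The expansion to all orders

The dimension is now arbitrary again, and $G$ is a standard Gaussian vector in $\mathbb R^d$. For a function $\Lambda$ holomorphic near $0\in\mathbb C^d$ with $\Lambda(z)=O(|z|^3)$, write

$$\Phi_\varepsilon(y)=\exp\big(\varepsilon^{-2}\Lambda(\mathrm i\varepsilon y)\big)=\sum_{j\ge0}\varepsilon^j\pi_j(y),\qquad a_j=\mathrm E\pi_{2j}(G).$$

The polynomial $\pi_j$ is odd when $j$ is odd. The coefficients $a_j(x)$ of Theorem 2 correspond to $\Lambda(z)=\log\mathrm Ee^{z\cdot Y}-\frac12z\cdot z$, where $Y$ is the standardized tilt of $f$.

**Lemma 6.** Suppose that $\Lambda$ is holomorphic on a neighbourhood of $\{|z|\le\delta\}$ and that $|\Lambda(z)|\le|z|^2/8$ on this ball. Suppose also that

$$\mathrm E\big[|\Phi_\varepsilon(G)|;\ |\varepsilon G|\le\delta\big]\le C_0\quad\text{for all }\varepsilon\in\mathbb C\text{ with }|\varepsilon|^2d\le\delta^2/2.\tag{11}$$

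Then, with $C=C(\delta,C_0)$, for $k\ge1$ and real $N\ge C(d+k)$,

$$\Big|\mathrm E\big[\Phi_{1/\sqrt N}(G);\ |G|\le\delta\sqrt N/2\big]-\sum_{j<k}a_jN^{-j}\Big|\le\Big(\frac{C(d+k)}N\Big)^k .$$

When $d=1$, condition (11) is automatic, because $|\Phi_\varepsilon(y)|\le e^{y^2/8}$ on the region in question.

*Proof.* Put $\varepsilon=N^{-1/2}$, $r^2=8(d+k)$ and $\mathcal P(y)=\sum_{j<2k}\varepsilon^j\pi_j(y)$. If $2\varepsilon\le\rho\le\delta/|y|$, Cauchy's formula bounds $|\Phi_\varepsilon(y)-\mathcal P(y)|$ by $2(\varepsilon/\rho)^{2k}$ times the average of $|\Phi_{\varepsilon'}(y)|$ over the circle $|\varepsilon'|=\rho$.

* For $|y|\le r$, take $\rho=\delta/r$. By (11), this region contributes at most $2C_0(\varepsilon r/\delta)^{2k}$.
* For $r<|y|\le\delta/(2\varepsilon)$, take $\rho=\delta/|y|$. This gives $|\Phi_\varepsilon-\mathcal P|\le2(2\varepsilon|y|/\delta)^{2k}e^{|y|^2/8}$.
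* For larger $|y|$, the same bound holds for $|\mathcal P|$, because $|\pi_j(y)|\le(|y|/\delta)^je^{|y|^2/8}$.

Finally, $s^{2k}e^{-s^2/8}$ decreases for $s\ge r$. Hence

$$\mathrm E\big[|G|^{2k}e^{|G|^2/8};|G|>r\big]\le r^{2k}e^{-r^2/8}\,2^{d/2}\le r^{2k}.\qquad∎$$

### Proof of Theorem 2

*Cumulant bounds.* Put $w=e^{z\cdot Y}/\mathrm Ee^{z\cdot Y}$. By the exponential tails of $Y$, there is a complex ball of universal radius on which $\Lambda$ is bounded and holomorphic and $\|w\|_2\le C$. On a smaller ball, Cauchy's estimates give $\|\nabla^j\Lambda\|\le C|z|^{3-j}$ for $j\le3$, and $\|\nabla^4\Lambda\|\le C$.

Let $\mu=\mathrm E[wY]$ and $q_B=(Y-\mu)^TB(Y-\mu)-\operatorname{tr}B$. By (Q), $\|q_B\|_4\le C|B|$. Writing $\Delta$ for the Laplacian, we have

$$\operatorname{tr}(B\nabla^2\Lambda)=\mathrm E[wq_B],\qquad\Delta^2\Lambda=\mathrm E[wq_I^2]-(\mathrm E[wq_I])^2-2\operatorname{tr}\big((I+\nabla^2\Lambda)^2\big).$$

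The first expression is $O(|B|)$. By Cauchy's estimates, so are its first two derivatives in unit directions. The second expression is $O(d)$. Thus, on a ball of universal radius,

$$|\Delta^2\Lambda|+|\nabla\Delta\Lambda|^2+|\nabla^3\Lambda|^2+|\nabla^2\Delta\Lambda|\le Cd.\tag{12}$$

*Verification of (11).* Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put

$$F(y)=\chi(|\varepsilon y|/\delta)\operatorname{Re}\big[\varepsilon^{-2}\Lambda(\mathrm i\varepsilon y)\big].$$

For a small universal $\delta$, we have $\|\nabla^2F\|\le\frac12$ everywhere, and $|\Lambda(z)|\le|z|^2/8$ for $|z|\le\delta$. Consider

$$\mathcal D=|\Delta^2F|+|\nabla\Delta F|^2+|\nabla^3F|^2+|\nabla^2\Delta F|^2 .$$

On $\{|y|^2\le2d\}$ the cutoff equals $1$, and (12) gives $\mathcal D\le C$. Elsewhere, the operator norm bounds give $\mathcal D\le Cd$. Since $\mathrm P(|G|^2>2d)\le2/d$, we obtain $\mathrm E\mathcal D(\sqrt tG)\le C$ for $t\le1$.

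The functions $F$, $\nabla F$ and $\nabla^2F$ vanish at $0$. The heat equation therefore gives

$$|\mathrm EF(G)|+|\mathrm E\nabla F(G)|+|\mathrm E\nabla^2F(G)|\le C .$$

Two applications of the Gaussian Poincaré inequality then give $\mathrm E|\nabla F(G)|^2\le C$. By the dual form of Talagrand's transport inequality [Ta],

$$\log\mathrm Ee^{F(G)}\le\mathrm E\sup_v\big[F(G+v)-\tfrac12|v|^2\big]\le\mathrm EF+\mathrm E|\nabla F|^2\le C .$$

This proves (11).

*The Fourier tail.* Let $\varphi$ be the characteristic function of $Y$. Then

$$\varrho_n=(2\pi)^{-d/2}\int\varphi(y/\sqrt n)^n\,dy,$$

and Lemma 6 treats the region $|y|\le\delta\sqrt n/2$.

The one-dimensional marginals of $Y$ have unimodal densities bounded by $1$, so $|\varphi(\xi)|\le2/|\xi|$. Use the bound on $\Lambda$ for small $|\xi|$, and compactness in dimension one for intermediate $|\xi|$. Together these give $|\varphi(\xi)|\le(1+|\xi|^2)^{-2c}$ for all $\xi$.

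For $n\ge Cd$, the remaining region thus contributes at most

$$\Big(1+\frac{\delta^2}4\Big)^{-cn}\Big(\frac n2\Big)^{d/2}\frac{\Gamma(cn-d/2)}{\Gamma(cn)}\le e^{-c'n}\le\Big(\frac k{c'n}\Big)^k.\qquad∎$$

## 8. Poisson shot noise

Let $R_1<R_2<\dots$ be the distances from the origin of the points of a homogeneous Poisson process in $\mathbb R^\nu$. Let $\ell$ be a positive $C^1$ function on $[r_0,\infty)$ with

$$\nu<\gamma_1\le-r\ell'(r)/\ell(r)\le\gamma_2 .$$

This includes $r^{-\gamma}$ times any smooth normalized slowly varying function, when $\gamma>\nu$.

For $r\ge r_0$, consider $\sum_{R_j>r}\ell(R_j)/\ell(r)$, with cumulant generating function $K$. Given $s>0$, solve $K'(\theta)=s$ and put

$$\sigma=\max(1,-\theta),\qquad N=\sigma^2K''(\theta).$$

Let $\varrho(s)$ be the ratio of the density at $s$ to its saddlepoint approximation. Define $a_j$ as in Section 7, from

$$\Lambda(z)=N^{-1}\big[K(\theta+\sigma z)-K(\theta)-\sigma sz\big]-z^2/2 .$$

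Then $a_jN^{-j}$ is the Edgeworth term of order $2j$ of the tilted law at its mean.

**Theorem 3.** There are constants $C,c$, depending only on $\nu,\gamma_1,\gamma_2$ and the intensity, with the following property. For all $s>0$, $k\ge1$ and $r\ge r_0$ with $r^\nu\ge Ck$, we have $N\ge cr^\nu$ and

$$\Big|\varrho(s)-\sum_{j<k}a_jN^{-j}\Big|\le(Ck/N)^k .$$

For $\ell(r)=r^{-\gamma}$, in the notation of [Ja], $N\asymp r^\nu\tilde\kappa_2$ in the upper tail and $N\asymp r^\nu\tilde\kappa_2^{\,1-2/d_1}$ in the lower tail. Taking $k=\lfloor k'/2\rfloor+1$ recovers both of Járai's bounds at order $k'\ge1$ under the single condition $r^{\nu/2}\ge C\sqrt{k'}$. His additional lower-tail condition $r^{\nu/2}\ge k'$ is therefore unnecessary.

*Proof.* Put $\lambda=r^\nu$. The Lévy measure is $\lambda w(u)\,du/u$ on $(0,1)$, where $w(u)\asymp(R/r)^\nu$ and $R$ is defined by $\ell(R)=u\ell(r)$. Hence $w(1)\asymp1$, and $c\le w(u')/w(u)\le Cu/u'$ for $u'\le u$.

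After tilting by $\theta$ and multiplying by $\sigma$, the Lévy measure becomes

$$\Pi(dv)=\lambda e^{\theta v/\sigma}w(v/\sigma)\,\frac{dv}v\quad\text{on }(0,\sigma),\qquad N=\int v^2\,\Pi(dv).$$

The corresponding characteristic function $\varphi$ satisfies $-\log|\varphi(t)|=\int(1-\cos tv)\,\Pi(dv)$.

If $\theta\le0$, the exponential factor is comparable to $1$ on $(0,1)$ and equals $e^{-v}$ on $(1,\sigma)$. So $N\asymp\lambda w(1/\sigma)\ge c\lambda$. If $\theta>0$, then $\sigma=1$ and $c\lambda\le N\le C\lambda e^\theta$.

In both cases $\int v^3e^{v/2}\,\Pi(dv)\le CN$. Thus $|\Lambda(z)|\le C|z|^3$ for $|z|\le\frac12$, and Lemma 6 applies with $d=1$. It remains to bound $\sqrt N\int_{|t|>\delta/2}|\varphi|$.

*Case $\theta\le0$.* Here $\Pi(dv)\ge cN\,dv/v$ on $(0,1)$, so $|\varphi(t)|\le(1+t^2)^{-cN}$. The tail is at most $e^{-cN}\le(Ck/N)^k$.

*Case $\theta>0$.* Use the intervals $(0,\frac12)$ and $(\frac12,1)$ separately. For $|t|>\delta/2$ they give

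$$-\log|\varphi(t)|\ge c\lambda\log(1+t^2)+c\lambda e^{\theta/2}.$$

The tail is then at most $e^{-c\lambda(1+\theta)}$. For $\lambda\ge Ck$, this is at most $\big(Ck/(\lambda e^\theta)\big)^k\le(Ck/N)^k$. ∎
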